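\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\Pow}{\mathcal P}
\newcommand{\Op}{\mathcal O}
\newcommand{\Fun}{\mathcal F}
\newcommand{\A}{\mathfrak A}
\newcommand{\V}{\mathbf V}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}
\setlist[enumerate]{font=\normalfont}

\title{Funayama envelopes and the modal logics of Tychonoff spaces}
\author{Claude}
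\date{Autonomous unpublished manuscript}
\subjclass[2020]{06E25; 06D22; 03B45; 03B55; 54D15; 54G05; 03E55}
\keywords{Frame, MT-algebra, Funayama envelope, separation axiom, modal logic, measurable cardinal}

\begin{document}

\begin{abstract}
We prove that a modal logic with the finite model property is the logic of the Funayama envelope of a frame iff it is the logic of a Tychonoff space, and we describe these logics in terms of their finite models. In particular, every intermediate logic with the finite model property is the logic of a Tychonoff space. The proof is in ZFC and settles a question of Bezhanishvili, Bezhanishvili, Lucero-Bryan, and van Mill. The same statement about intermediate logics and normal spaces implies that there are infinitely many measurable cardinals, and is consistent relative to infinitely many supercompact cardinals.
\end{abstract}

\maketitle

\tableofcontents

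\section{Introduction}

McKinsey and Tarski \cite{MT44} proposed to study a space through the algebra of its subsets, with interior as an additional operation. The complete algebras of this kind, now called MT-algebras \cite{BR23}, give a setting for pointfree topology that is richer than the usual setting of frames \cite{PP12}. The two are compared by Bezhanishvili, Raviprakash, Suarez, and Walters-Wayland \cite{BRSW25}. They show that the Funayama envelope $\Fun L$ of a frame $L$ yields an equivalence between frames and MT-algebras with proximity morphisms, and that $\Fun L$ plays the role of the $T_D$-hull of $L$. Thus, the $T_D$ axiom can always be imposed without changing the frame of opens.

Nothing like this holds for the higher separation axioms; for instance, a finite regular frame is boolean. But one may ask to impose them without changing the \emph{identities} of the algebra. The identities of an MT-algebra form a modal logic above $\mathsf{S4}$, and those of its frame of opens, viewed as a Heyting algebra, form an intermediate logic. So the question is which logics of $T_D$-hulls are logics of Tychonoff spaces, or of normal spaces.

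The problem of describing the logics of well-separated spaces goes back to the theorem of \cite{MT44} that $\mathsf{S4}$ is the logic of each nonempty separable metrizable space without isolated points. The logics of metrizable spaces were determined in \cite{BGL15}, and form a countable chain. For Tychonoff spaces, the closest results are due to G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan, and van Mill. In \cite{BBLM18} they solved the problem for the countably many extensions of $\mathsf{S4.3}$, whose rooted models are chains of clusters: such a logic is the logic of a Tychonoff space iff it is what they call Zemanian. In \cite{BBLM21} they found that a set-theoretic difficulty appears as soon as two incomparable points have a common upper bound. Namely, the logic of the four-element diamond is the logic of a normal space iff there is a measurable cardinal. They left open whether ``normal'' can be replaced by ``Tychonoff'' in this equivalence.

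We solve the problem for Tychonoff spaces, in ZFC, for all logics with the finite model property. Such a logic is the logic of a Funayama envelope iff it is Zemanian iff it is the logic of a zero-dimensional Hausdorff space (Theorem~\ref{t:main}). In fact, on these logics all separation axioms from $T_0$ to complete regularity have the same effect, with or without points. It follows that \emph{every} intermediate logic with the finite model property is the logic of a Tychonoff space. In particular, the diamond needs no measurable cardinal.

For normal spaces the picture is different. The statement that every intermediate logic with the finite model property is the logic of a normal space holds if there are infinitely many indestructibly supercompact cardinals. Its restriction to the logics of finite semilattices is \emph{equivalent} to the existence of infinitely many measurable cardinals (Theorem~\ref{t:equiv}). The lower bound comes from the projective geometries over the two-element field.

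The main step is to glue two copies of a \v{C}ech--Stone compactification $\beta D$ along a closed set, and to embed the result into another $\beta D'$ in such a way that the gluing can be repeated. The embedding adapts the translation argument by which $P$-spaces are embedded into extremally disconnected spaces (see Dow and van Mill \cite{DvM82}). Clusters are handled by the method of Juh\'asz, Soukup, and Szentmikl\'ossy \cite{JSS06}. We do not know whether the finite model property can be omitted from the main theorem (see Remark~\ref{r:open}).

\section{Preliminaries}

This section fixes notation and collects the known results that we use. We work in ZFC. Normal and paracompact spaces are assumed to be Hausdorff. We write $\cl A$ for the closure of a set $A$ and $dA$ for the set of its limit points. In a $T_1$-space, $d(\cl A)=dA$.

\subsection{Frames and MT-algebras}

A \emph{frame} is a complete Heyting algebra, such as the lattice $\Omega X$ of open sets of a space $X$. An \emph{interior algebra} is a boolean algebra with an operator $\Diamond$ satisfying Kuratowski's closure axioms. The fixpoints of $\Diamond$ are \emph{closed}, and their complements are \emph{open}. The open elements of $M$ form a Heyting algebra $\Op M$. An \emph{MT-algebra} is a complete interior algebra, such as the powerset $\Pow X$ of a space $X$. If $u\in\Op M$, then the interval $[0,u]$ with the operator $a\mapsto u\wedge\Diamond a$ is a homomorphic image of $M$, which we denote by $M_u$.

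An element of an MT-algebra is \emph{locally closed} if it is the meet of an open and a closed element. It is \emph{weakly locally closed} if it is the meet of a family of open elements and a closed element. We call $M$ a \emph{$T_D$-algebra} (resp.\ a \emph{$T_0$-algebra}) if each element is a join of locally closed (resp.\ weakly locally closed) elements. Each $T_D$-algebra is a $T_0$-algebra, and $\Pow X$ is a $T_D$-algebra if $X$ is a $T_1$-space.

The \emph{Funayama envelope} $\Fun L$ of a frame $L$ is the MacNeille completion of the free boolean extension of $L$, with $L$ as its frame of opens.

\begin{theorem}[{\cite[Thm.~6.5]{BR23}; see also \cite[Sec.~4]{BRSW25}}]\label{t:hull}
Up to isomorphism, the $T_D$-algebras are exactly the Funayama envelopes of frames.
\end{theorem}

\subsection{Varieties and finite algebras}

Let $\Var M$ be the variety generated by an interior or Heyting algebra $M$ (only the finitary operations are taken into account). Varieties of interior algebras correspond to modal logics above $\mathsf{S4}$, and varieties of Heyting algebras to intermediate logics \cite{CZ97}. A variety has the \emph{finite model property} (fmp) if it is generated by its finite members. The modal logic of a space $X$ corresponds to $\Var\Pow X$, and its intermediate logic to $\Var\Omega X$. Since the identities of $\Op M$ translate into identities of $M$, the former determines the latter. Both $\Pow$ and $\Omega$ turn topological sums into products.

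A \emph{qoset} is a quasi-ordered set $F$. We view it as a space whose opens are the upsets, so that $\cl S=\down S$. Every finite interior algebra has the form $\Pow F$ for a finite qoset $F$, and every finite Heyting algebra has the form $\Omega F$ for a finite poset $F$. The \emph{cluster} of $w\in F$ is $\up w\cap\down w$. We call $w$ \emph{simple} if its cluster is $\{w\}$, and a \emph{root} if $\up w=F$. By $F^+$ we denote $F$ with a new point $*$ added strictly below all others.

A \emph{p-morphism} is a map $g$ between qosets with $g[\up x]=\up g(x)$ for all $x$. For a finite poset $F$, subalgebras of $\Omega F$ correspond to posets that are p-morphic images of $F$, and homomorphic images of $\Omega F$ correspond to upsets of $F$. Also, $\Omega F$ is subdirectly irreducible iff $F$ has a root.

\begin{lemma}\label{l:finite}
Let $F$ be a finite qoset with a root.
\begin{enumerate}
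\item If $M$ is an interior algebra and $\Pow F\in\Var M$, then $\Pow F$ embeds into $M_u$ for some $u\in\Op M$.
\item If $X$ is a space and $\Omega F\in\Var\Omega X$, then $\Omega F$ embeds as a Heyting algebra into $\Omega U$ for some open $U\subseteq X$.
\item Each subdirectly irreducible member of $\Var\Omega F$ is a homomorphic image of a subalgebra of $\Omega F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Jankov--Fine lemma (see \cite[Ch.~9]{CZ97}), the finite algebra in (1) or (2) embeds into the quotient of the given algebra by a filter generated by open elements. Choose representatives of its elements. The finitely many equations of its diagram already hold modulo a single open element of the filter, which gives (1) and (2). Item (3) is J\'onsson's lemma \cite{Jon67}.
\end{proof}

\subsection{Ultrafilters}

For a set $D$, let $\beta D$ be the space of ultrafilters on $D$, with $D$ as its set of isolated points. A filter, ideal, or boolean homomorphism is \emph{$\kappa$-complete} if it respects the relevant meets or joins of fewer than $\kappa$ elements. Ideals are allowed to be improper. The \emph{completeness} of a nonprincipal ultrafilter is the largest $\mu$ for which it is $\mu$-complete. It is either $\omega$ or a measurable cardinal, and each member of the ultrafilter is a union of $\mu$ nonmembers. For this and other facts about large cardinals see \cite{Jec03}.

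A cardinal $\kappa$ is \emph{indestructibly supercompact} if it is supercompact and remains so after any $\kappa$-directed closed forcing \cite{Lav78}. All supercompact cardinals can be made indestructible simultaneously in a forcing extension \cite{Apt98}.

\section{Zemanian varieties and exact models}\label{s:zeman}

We first isolate a condition satisfied by the variety of each Funayama envelope. We then reduce the converse to a topological problem. For extensions of $\mathsf{S4.3}$, the following notion is due to \cite{BBLM18}.

\begin{definition}
A variety $\V$ of interior algebras is \emph{Zemanian} provided $\Pow F\in\V$ implies $\Pow(F^+)\in\V$ for each finite qoset $F$ with at least two roots.
\end{definition}

\begin{example}
The variety generated by the two-point indiscrete space is not Zemanian, since in each of its members the open elements are closed.
\end{example}

\begin{proposition}\label{p:zeman}
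If $M$ is a $T_0$-algebra, then $\Var M$ is Zemanian.
\end{proposition}

\begin{proof}
Let $F$ have roots $r\ne r'$ and let $\Pow F\in\Var M$. By Lemma~\ref{l:finite}, there is an embedding $\Pow F\to M_u$. Let $a_w$ be the image of $\{w\}$, and let $a$ be the image of the set of all roots. Complements and closures below are taken in $M_u$. Thus, $a=\Diamond a_w$ for each root $w$.

We claim that there is a closed $k$ with $0<k\le a$ and $\Diamond(a\wedge\neg k)=a$. Suppose not. For each closed $c\le a$, the closed element $k=c\wedge\Diamond(a\wedge\neg c)$ satisfies $\Diamond(a\wedge\neg k)=a$. So $k=0$, which means that $a\wedge\neg c$ is closed. Therefore, $a\wedge v$ is closed for each $v\in\Op M$, and hence so is $a\wedge x$ for each weakly locally closed $x\in M$. Take such an $x$ with $0<x\le a_r$. Then $x$ is closed and $\Diamond(a\wedge\neg x)\ge\Diamond a_{r'}=a$, a contradiction.

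Given $k$, put $b_*=k$ and $b_w=a_w\wedge\neg k$ for $w\in F$. If $w$ is not a root, then $b_w=a_w$. If $w$ is a root, then $\Diamond b_w\ge\Diamond a_w\wedge\neg k=a\wedge\neg k$ because $\neg k$ is open, so $\Diamond b_w=a$. Thus, $(b_w)_{w\in F^+}$ is a partition of $u$ into nonzero elements with $\Diamond b_w=\bigvee_{v\le w}b_v$. Consequently, $\Pow(F^+)$ embeds into $M_u$.
\end{proof}

\begin{definition}
An \emph{exact model} of a finite qoset $F$ is a $T_1$-space $Y$ with a partition into nonempty sets $Y_w$ ($w\in F$) such that, for each $w$:
\begin{enumerate}[label=\upshape(E\arabic*)]
\item $\cl Y_w=\bigcup_{v\le w}Y_v$;
\item disjoint subsets of $Y_w$ have no common limit point in $Y$;
\item $Y_w$ is discrete if $w$ is simple.
\end{enumerate}
For $Q\subseteq F$, we write $Y_Q=\bigcup_{w\in Q}Y_w$.
\end{definition}

\begin{proposition}\label{p:exact}
Let $Y$ be an exact model of $F$. Then $\Pow F$ embeds into $\Pow Y$, and $\Pow Y$ belongs to every Zemanian variety containing $\Pow F$. If $F$ is a poset, then $\Var\Pow Y=\Var\Pow F$.
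\end{proposition}

\begin{proof}
By (E1), $Q\mapsto Y_Q$ is an embedding. For $y\in Y_v$, let $G_y=\{w\mid y\in dY_w\}$. If $v$ is simple, then $G_y=\up v\setminus\{v\}$, so $G_y^+\cong\up v$. Otherwise $G_y=\up v$, because for another $v'$ in the cluster of $v$ we have $y\in dY_{v'}\subseteq d(\cl Y_v)=dY_v$. Since $\Pow(\up v)$ is a homomorphic image of $\Pow F$, it suffices to embed $\Pow Y$ into the product of the algebras $\Pow(G_y^+)$.

Define $h_y:\Pow Y\to\Pow(G_y^+)$ by
\[
*\in h_y(A)\iff y\in A,\qquad w\in h_y(A)\iff y\in d(A\cap Y_w)\quad(w\in G_y).
\]
By (E2), $h_y$ is a boolean homomorphism, and the maps $h_y$ are jointly one-to-one. It remains to check that $h_y(\cl A)=\down h_y(A)$. By additivity we may assume that $A\subseteq Y_t$ for some $t$.

Both sides contain $*$ iff $y\in A\cup dA$. Let $w\in G_y$. Then $w\in\down h_y(A)$ iff $w\le t$ and $y\in dA$. If $w\in h_y(\cl A)$, then $w\le t$ by (E1), and $y\in d(\cl A)=dA$. Conversely, suppose $w\le t$ and $y\in dA$, and let $B=Y_t\setminus A$. By (E2), $y\notin dB=d(\cl B)$. Since $y\in dY_w$ and $Y_w\subseteq\cl A\cup\cl B$, we obtain $y\in d(Y_w\cap\cl A)$, so $w\in h_y(\cl A)$.
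\end{proof}

\section{Gluing \v{C}ech--Stone compactifications}\label{s:glue}

The difficulty in constructing exact models is already present for the diamond $r<w,w'<t$. A point of $Y_r$ must be approached by $Y_w$ and by $Y_{w'}$, neither of which meets the closure of the other. Nevertheless, by (E2), the two approaches must induce the same ultrafilter on $Y_t$. This section provides the tool for achieving this.

\begin{definition}
A set $B\subseteq T$ is \emph{determined} by a family $\mathcal S$ of subsets of $T$ if any two points that belong to the same members of $\mathcal S$ are both in $B$ or both outside $B$. A field $\A$ of subsets of $T$ is \emph{$\lambda$-closed} if it contains each set determined by at most $\lambda$ of its members.
\end{definition}

\begin{lemma}\label{l:translation}
Let $\kappa$ be an infinite regular cardinal and $\A$ a $2^{<\kappa}$-closed field of subsets of $T$. There are a set $D$ and an onto boolean homomorphism $h:\Pow D\to\A$ such that:
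\begin{enumerate}
\item each $\kappa$-complete ideal $J$ of $\A$ has the form $h[J']$ for a $\kappa$-complete ideal $J'$ of $\Pow D$ containing all singletons;
\item if $\kappa$ is indestructibly supercompact, then $h$ is $\kappa$-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\A\times\kappa$, and write $A_\gamma$ for the first coordinate of $\gamma\in\Gamma$. Consider the group $2^\Gamma$ under addition modulo $2$. We give it the topology whose basic open sets are $[s]=\{f\mid s\subseteq f\}$, where $s$ is a partial function from $\Gamma$ to $2$ of size less than $\kappa$. These sets are clopen. Let $R$ be the complete boolean algebra of regular open sets, on which translations act as automorphisms. For $t\in T$, define $\hat t\in2^\Gamma$ by $\hat t(\gamma)=1$ iff $t\in A_\gamma$. Fix an ultrafilter $z$ of $R$ containing all basic neighborhoods of $0$, and define a boolean homomorphism $\eta:R\to\Pow T$ by
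\[
\eta(U)=\{t\in T\mid U+\hat t\in z\}.
\]
If $U$ is clopen, then $t\in\eta(U)$ iff $\hat t\in U$.

A disjoint family of basic sets has size at most $2^{<\kappa}$ \cite[Lem.~VII.6.10]{Kun80}. Hence each $U\in R$ is the join of at most $2^{<\kappa}$ basic sets. So there is $S\subseteq\Gamma$ of size at most $2^{<\kappa}$ such that $U+f=U$ whenever $f$ vanishes on $S$. Then $\eta(U)$ is determined by $\{A_\gamma\mid\gamma\in S\}$. Thus, $\eta$ takes values in $\A$.

Let $D$ be the set of those $f\in2^\Gamma$ that take the value $0$ fewer than $\kappa$ times. Since $D$ is dense, $U\mapsto U\cap D$ embeds the algebra of clopen sets into $\Pow D$. By Sikorski's extension theorem, there is a boolean homomorphism $\rho:\Pow D\to R$ such that
\begin{equation}\label{e:rho}
\rho([s]\cap D)=[s]\quad\text{for all }s.
\end{equation}
Put $h=\eta\circ\rho$. For $S\subseteq\Gamma$ of size less than $\kappa$, let $N_S=\{f\in D\mid f(\gamma)=1\text{ for some }\gamma\in S\}$. This is the complement in $D$ of a basic set, so
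\[
h(N_S)=\bigcup_{\gamma\in S}A_\gamma.
\]
In particular, $h$ is onto.

(1) Let $J'$ consist of all subsets of the sets $N_S$ with $S\subseteq J\times\kappa$ and $|S|<\kappa$. This is a $\kappa$-complete ideal, and $h[J']=J$ by the last equation. Each $f\in D$ takes the value $1$ somewhere on $\{\varnothing\}\times\kappa$, so $\{f\}\in J'$.

(2) It suffices to choose $z$ and $\rho$ to be $\kappa$-complete. Let $\mathcal U$ be a fine $\kappa$-complete ultrafilter on $[R]^{<\kappa}$. For $\sigma\in[R]^{<\kappa}$, choose a basic set $O_\sigma$ that is contained in each basic neighborhood of $0$ belonging to $\sigma$, and is contained in or disjoint from each member of $\sigma$. This is possible because a chain of fewer than $\kappa$ basic sets has a basic intersection. Then $z=\{U\mid\{\sigma\mid O_\sigma\subseteq U\}\in\mathcal U\}$ is as required.

The algebra $R$ is the completion of the $\kappa$-directed closed forcing by partial functions, so $\kappa$ is strongly compact in $V^R$. There the sets $[s]\cap D$, with $s$ in the generic filter, generate a proper $\kappa$-complete filter on the ground-model set $D$. Let $\dot u$ name a $\kappa$-complete ultrafilter extending it, and let $\rho(B)$ be the boolean value of $\check B\in\dot u$. This is a $\kappa$-complete homomorphism with $[s]\le\rho([s]\cap D)$ for all $s$. Applying this inequality to the functions incompatible with $s$ gives \eqref{e:rho}.
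\end{proof}

Item (2) will not be used until Section~\ref{s:normal}.

\begin{definition}
For a closed $Z\subseteq\beta D$, let $I(Z)=\{A\subseteq D\mid Z\cap\cl A=\varnothing\}$. We call $Z$ a \emph{$P_\kappa$-set} if the ideal $I(Z)$ is $\kappa$-complete, and \emph{free} if $Z\cap D=\varnothing$.
\end{definition}

\begin{lemma}[Gluing]\label{l:glue}
Let $\kappa$ be an infinite regular cardinal, $\lambda=(2^\kappa)^+$, and $Z\subseteq\beta D$ a $P_\lambda$-set. There are a set $D'$ and topological embeddings $e_0,e_1:\beta D\to\beta D'$ such that:
\begin{enumerate}
\item $e_0(u)=e_1(v)$ iff $u=v\in Z$;
\item for all $P_\kappa$-sets $Z_0,Z_1\subseteq\beta D$, there is a free $P_\kappa$-set $Z'\subseteq\beta D'$ with
\[
Z'\cap\bigl(e_0[\beta D]\cup e_1[\beta D]\bigr)=e_0[Z_0]\cup e_1[Z_1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq D\times2$, write $A_i=\{x\mid(x,i)\in A\}$, and let
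\[
\A=\{A\subseteq D\times2\mid A_0\mathbin{\triangle}A_1\in I(Z)\}.
\]
If $B$ is determined by $\mathcal S\subseteq\A$, then $B_0\mathbin{\triangle}B_1\subseteq\bigcup_{A\in\mathcal S}(A_0\mathbin{\triangle}A_1)$. So $\A$ is $2^\kappa$-closed. Take $h:\Pow D'\to\A$ from Lemma~\ref{l:translation}, and define continuous maps $e_i$ by
\[
e_i(u)=\{B\subseteq D'\mid h(B)_i\in u\}.
\]
Since $h$ is onto and $S\times2\in\A$ for each $S\subseteq D$, from $e_i(u)=e_j(v)$ it follows that $u=v$. Moreover, $e_0(u)=e_1(u)$ iff $u$ contains no member of $I(Z)$ iff $u\in Z$. So the $e_i$ are embeddings and (1) holds.

For (2), let $J=\{A\in\A\mid A_0\in I(Z_0),\ A_1\in I(Z_1)\}$, which is a $\kappa$-complete ideal. Take $J'$ as in Lemma~\ref{l:translation}(1), and let $Z'$ be the set of ultrafilters disjoint from $J'$. Then $I(Z')=J'$, so $Z'$ is a free $P_\kappa$-set. It contains the compact set $K=e_0[Z_0]\cup e_1[Z_1]$ because $h[J']\subseteq J$. Suppose $e_i(u)\notin K$, and choose $B\in e_i(u)$ with $K\cap\cl B=\varnothing$. Then $h(B)\in J$, so $h(B)=h(B')$ for some $B'\in J'$. Therefore, $B'\in e_i(u)$, and hence $e_i(u)\notin Z'$.
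\end{proof}

\section{The logics of Tychonoff spaces}\label{s:tychonoff}

We now construct a Tychonoff exact model of every finite qoset, one cluster at a time, and derive the main theorem.

\subsection{Clusters}

Spaces of the following kind are known (see \cite{JSS06,BBLM18}). We include a proof, by the method of \cite{JSS06}, to obtain the precise form we need.

\begin{lemma}\label{l:cluster}
Let $C$ be a finite qoset consisting of one cluster. There are an exact model $W\subseteq\beta\omega$ of $C$ and a point $p\in\beta\omega$ such that, for each $w\in C$, the point $p$ is in the closure of $W_w$ but not in the closures of two disjoint subsets of $W_w$.
\end{lemma}

\begin{proof}
If $C$ is a singleton, take $W=\{p\}$ for any $p$. Otherwise let $\mathfrak c=2^\omega$, and let $X$ be a countable set partitioned into infinite sets $X_w$ ($w\in C$). Since the Cantor cube $2^{\mathfrak c}$ is separable, there is $g:X\to2^{\mathfrak c}$ such that each $g[X_w]$ is dense.

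We modify $g$ in $\mathfrak c$ steps, one for each triple $(w,A,x)$ with $A\subseteq X_w$ and $x\in X$. At each step we freeze finitely many coordinates, which are never changed afterwards. If $g[X_w\setminus A]$ is not dense, we freeze the coordinates of a basic open set missing it. If it is dense, we choose an unfrozen coordinate $\gamma$, reset $g(x)(\gamma)=1$ and $g(a)(\gamma)=0$ for $a\in A\setminus\{x\}$, and freeze $\gamma$. All the sets $g[X_v]$ stay dense, since $g$ is unchanged on $X_v\setminus(A\cup\{x\})$, which has a dense image. Density also persists at limit stages, because a basic open set involves finitely many coordinates and each of them is changed at most once. The final map satisfies:
\begin{equation}\label{e:nodec}
\text{if $A\subseteq X_w$ and $g[X_w\setminus A]$ is dense, then $g(x)\notin\cl g[A\setminus\{x\}]$ for all $x\in X$.}
\end{equation}
In particular, $g$ is one-to-one.

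Let $E\to2^{\mathfrak c}$ be the Gleason cover \cite{Gle58}, and identify each $x\in X$ with a point of $E$ above $g(x)$. Since the cover is irreducible, each $X_w$ is dense in $E$. So $E$ has no isolated points and is separable. Being projective, $E$ is a retract of $\beta\omega$, and we may assume that $E\subseteq\beta\omega$.

For $A\subseteq X_w$, let $O_A=E\setminus\cl(X_w\setminus A)$. The complement of $A\setminus O_A$ in $X_w$ is dense. So by \eqref{e:nodec}, each limit point of $A$ in $X$ lies in $\cl O_A$. If $A,B\subseteq X_w$ are disjoint, then so are $O_A$ and $O_B$, and hence so are their closures because $E$ is extremally disconnected. Thus, $X$ is an exact model of $C$. Take any $p\in X$ and put $W=X\setminus\{p\}$.
\end{proof}

\subsection{Arbitrary finite qosets}

The $P_\kappa$-sets in the next theorem serve to carry the induction.

\begin{theorem}\label{t:model}
Let $F$ be a finite qoset and $\kappa$ an infinite regular cardinal. There are a set $D$ and an exact model $Y\subseteq\beta D$ of $F$ such that for each downset $Q$ of $F$ there is a free $P_\kappa$-set $Z_Q\subseteq\beta D$ with $Z_Q\cap Y=Y_Q$.
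\end{theorem}

\begin{proof}
We use induction on the number of clusters, for all $\kappa$ simultaneously. If $F$ is empty, take $Y=Z_\varnothing=\varnothing$ and any nonempty $D$. Otherwise let $C$ be a maximal cluster and $Q_0=\down C\setminus C$. Apply the inductive hypothesis to $F\setminus C$ and $\lambda=(2^\kappa)^+$. This gives an exact model $X\subseteq\beta D$ and free $P_\lambda$-sets $Z_Q$. Take $W$ and $p$ for $C$ from Lemma~\ref{l:cluster}.

Let $K=\beta(D\times\omega)$, and let $\pi:K\to\beta D$ extend the projection. We identify the open subspace $\pi^{-1}(D)$ with $D\times\beta\omega$. The map $x\mapsto(x,p)$ extends to a continuous map $\iota:\beta D\to K$. Since $\pi\circ\iota$ is the identity, $\iota$ is an embedding. A set $N\subseteq D\times\omega$ is in $I(\pi^{-1}(Z_Q))$ iff $\pi[N]\in I(Z_Q)$, so each $\pi^{-1}(Z_Q)$ is a $P_\lambda$-set. It misses $D\times\beta\omega$ because $Z_Q$ is free.

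Apply Lemma~\ref{l:glue} to $\pi^{-1}(Z_{Q_0})$, obtaining $e_0,e_1:K\to\beta D'$. Let $Y$ be the union of the sets
\[
Y_v=e_0\iota[X_v]\quad(v\in F\setminus C),\qquad Y_w=e_1[D\times W_w]\quad(w\in C).
\]
By Lemma~\ref{l:glue}(1), these sets are pairwise disjoint, and
\begin{equation}\label{e:traces}
Y\cap e_0[K]=Y_{F\setminus C},\qquad
Y\cap e_1[K]=Y_{\down C}=e_1\bigl[\iota[X_{Q_0}]\cup(D\times W)\bigr].
\end{equation}
Thus, $Y_{F\setminus C}$ is a closed copy of $X$ in $Y$, and (E1)--(E3) hold for the elements of $F\setminus C$.

Let $w\in C$. By \eqref{e:traces}, we may verify the conditions for $w$ in the subspace $\iota[X_{Q_0}]\cup(D\times W)$ of $K$. The closure of $D\times W_w$ in $K$ contains $D\times W$ and $D\times\{p\}$, and hence $\iota[\beta D]$. This gives (E1). Condition (E3), and condition (E2) at the points of $D\times W$, are inherited from $W$.

It remains to verify (E2) at a point $\iota(u)$. Let $A,B\subseteq D\times W_w$ be disjoint, with sections $A_x,B_x\subseteq W_w$ for $x\in D$. For each $x$, either $p\notin\cl A_x$ or $p\notin\cl B_x$. So without loss of generality $S=\{x\mid p\notin\cl A_x\}\in u$. For $x\in S$, choose $N_x\in p$ with $A_x\cap\cl N_x=\varnothing$. The closure of $\bigcup_{x\in S}\{x\}\times N_x$ is then a clopen neighborhood of $\iota(u)$ missing $A$. Therefore, $Y$ is an exact model of $F$.

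Finally, let $Q$ be a downset of $F$. If $Q$ misses $C$, apply Lemma~\ref{l:glue}(2) to $Z_0=\pi^{-1}(Z_Q)$ and $Z_1=\varnothing$. Otherwise $\down C\subseteq Q$, and we apply it to $Z_0=\pi^{-1}(Z_{Q\setminus C})$ and $Z_1=K$. In either case, by \eqref{e:traces}, the resulting free $P_\kappa$-set meets $Y$ exactly in $Y_Q$.
\end{proof}

We are ready for our main result.

\begin{theorem}\label{t:main}
For a variety $\V$ of interior algebras with the fmp, the following are equivalent:
\begin{enumerate}
\item $\V$ is generated by the Funayama envelope of a frame.
\item $\V$ is generated by a $T_0$-algebra.
\item $\V$ is Zemanian.
\item $\V=\Var\Pow Y$ for a zero-dimensional Hausdorff space $Y$.
\item $\V=\Var\Pow Y$ for a Tychonoff space $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (4)$\Rightarrow$(5) is clear, (5)$\Rightarrow$(1)$\Rightarrow$(2) follow from Theorem~\ref{t:hull}, and (2)$\Rightarrow$(3) is Proposition~\ref{p:zeman}.

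(3)$\Rightarrow$(4): For each finite qoset $F$ with $\Pow F\in\V$, up to isomorphism, take an exact model $Y^F$ from Theorem~\ref{t:model}. It is zero-dimensional and Hausdorff, being a subspace of some $\beta D$. Let $Y$ be the sum of these spaces. By Proposition~\ref{p:exact}, $\Pow Y\cong\prod_F\Pow Y^F$ belongs to $\V$, and $\Var\Pow Y$ contains all finite members of $\V$. Thus, $\Var\Pow Y=\V$.
\end{proof}

Being Zemanian depends only on the finite members of a variety. Applying the theorem to the variety generated by the finite members of $\Var\Fun L$, we obtain:

\begin{corollary}
For every frame $L$ there is a Tychonoff space $Y$ such that $\Pow Y$ satisfies all identities of $\Fun L$, and $\Var\Pow Y$ and $\Var\Fun L$ have the same finite members.
\end{corollary}

For frames, no restriction remains.

\begin{corollary}\label{c:int}
Every intermediate logic with the fmp, and the modal logic of every class of finite posets, is the logic of a scattered zero-dimensional Hausdorff space.
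\end{corollary}

\begin{proof}
Each of these logics is determined by a set of finite posets. Take the sum of their exact models from Theorem~\ref{t:model}, and apply Proposition~\ref{p:exact}. An exact model of a poset is scattered by (E1) and (E3).
\end{proof}

For the diamond, this answers the question of \cite{BBLM21}: its logic is the logic of a Tychonoff space, whether or not measurable cardinals exist.

\section{Normal spaces and large cardinals}\label{s:normal}

Our last aim is to see what it takes to make the spaces in Corollary~\ref{c:int} normal.

\subsection{Constructing normal models}

The first construction works for all finite posets. The second applies to semilattices, and needs much less.

\begin{proposition}\label{p:super}
If there are $n$ indestructibly supercompact cardinals, then each poset with $n$ elements has a normal exact model.
\end{proposition}

\begin{proof}
Let $\kappa_1>\dots>\kappa_n$ be such cardinals. List the poset as $w_1,\dots,w_n$ so that $w_i<w_j$ implies $i<j$. Starting with the empty space, we construct an exact model of $\{w_1,\dots,w_i\}$ in which disjoint closed sets are separated by a clopen set, and intersections of fewer than $\kappa_i$ open sets are open.

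Let $X$ be the model of $\{w_1,\dots,w_{i-1}\}$, and let $T$ be its closed subspace $\bigcup_{v<w_i}X_v$. The field $\A$ of clopen subsets of $T$ is $2^{<\kappa_i}$-closed, since either $i=1$ and $T$ is empty, or $2^{<\kappa_i}=\kappa_i<\kappa_{i-1}$. Lemma~\ref{l:translation} gives a $\kappa_i$-complete onto homomorphism $h:\Pow D\to\A$. It sends singletons to $\varnothing$ (take $J=\{\varnothing\}$). Let $Y$ be the disjoint union of $X$ and $D$, with the base
\[
\{O\cup B\mid O\text{ is clopen in }X,\ B\subseteq D,\ h(B)=O\cap T\}.
\]
This is a field of sets closed under intersections of fewer than $\kappa_i$ members. It contains the singletons of $D$, and each clopen set of $X$ is the trace of one of its members. So $Y$ is Hausdorff, $X$ is a closed subspace, and intersections of fewer than $\kappa_i$ open sets are open.

Points of $X\setminus T$ have neighborhoods missing $D$. Each clopen set of $T$ extends to a clopen set of $X$. Therefore, the neighborhoods of $y\in T$ trace on $D$ the ultrafilter $\{B\mid y\in h(B)\}$. Thus, $Y$ is an exact model, with $Y_{w_i}=D$.

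Let $E,E'\subseteq Y$ be disjoint closed sets. Choose a clopen $N\subseteq Y$ containing $E\cap X$ and missing $E'\cap X$. The sets $E\setminus N$ and $E'\cap N$ are closed and contained in $D$, hence clopen. So $(N\cup E)\setminus E'$ is a clopen set separating $E$ from $E'$.
\end{proof}

\begin{proposition}\label{p:meas}
If there are $n$ measurable cardinals, then each meet-semilattice $F$ with $n$ elements has a paracompact zero-dimensional exact model.
\end{proposition}

\begin{proof}
Choose distinct measurable cardinals $\kappa_q$ ($q\in F$), and a nonprincipal $\kappa_q$-complete ultrafilter $u_q$ on each. Let $T_q=\kappa_q\cup\{u_q\}\subseteq\beta\kappa_q$, and let $Y\subseteq\prod_qT_q$ be the union of the sets
\[
Y_v=\{y\mid\text{for all }q,\ y_q\in\kappa_q\iff q\le v\}.
\]
Conditions (E1) and (E3) are immediate. The product filter of a $\kappa$-complete ultrafilter and an ultrafilter on a set of size less than $\kappa$ is an ultrafilter. So for $v<w$, the product filter of the $u_q$ with $q\in\down w\setminus\down v$ is an ultrafilter. It describes the traces on $Y_w$ of the neighborhoods of a point of $Y_v$, which gives (E2).

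Call a space \emph{ultraparacompact} if each open cover has a disjoint open refinement. We show by downward induction on $v$ that $Y_{\up v}$ is ultraparacompact; for the least $v$ this finishes the proof. The space $Y_{\up v}$ is the sum of the clopen sets $Y(y)=\{z\in Y\mid z_q=y_q\text{ for all }q\le v\}$ with $y\in Y_v$. Given an open cover of $Y(y)$, choose sets $A_q\in u_q$ for $q\not\le v$ such that the clopen set
\[
\{z\in Y(y)\mid z_q\in A_q\cup\{u_q\}\text{ for all }q\not\le v\}
\]
lies in one of its members. The rest of $Y(y)$ is the union of the finitely many clopen sets $R_q=\{z\in Y(y)\mid z_q\in\kappa_q\setminus A_q\}$. If $R_q\ne\varnothing$, then $v$ and $q$ have an upper bound, and hence a join $v\vee q>v$. So $R_q$ is closed in $Y_{\up(v\vee q)}$ and is ultraparacompact. Making the $R_q$ disjoint, we obtain the required refinement.
\end{proof}

\subsection{Obtaining measurable cardinals}

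A space with the logic of a finite poset need not be an exact model of it. We therefore use posets that are rigid enough to force exactness.

\begin{definition}
Let $G_n$ be the set of nonzero subspaces of the vector space $\mathbb F_2^n$, ordered by reverse inclusion.
\end{definition}

Then $G_n$ is a meet-semilattice with root $\mathbb F_2^n$. If $\dim v\ge2$, the covers of $v$ are its hyperplanes. We identify the maximal elements with the nonzero vectors.

\begin{lemma}\label{l:rigid}
Let $x,v\in G_n$ with $\dim v\ge2$. Each onto p-morphism $g:\up x\to\up v$ is a bijection.
\end{lemma}

\begin{proof}
The map $g$ sends the nonzero vectors of $x$ onto those of $v$, and it suffices to show that it is one-to-one on them. If $\ell\in\up x$ has dimension $2$, then $\up g(\ell)$ has at most four elements, so $\dim g(\ell)\le2$. Therefore, for distinct nonzero $a,b\in x$, either $g(a)=g(b)=g(a+b)$, or $g(a)\ne g(b)$ and $g(a+b)=g(a)+g(b)$.

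Suppose $a\ne b$ and $g(a)=g(b)$. Choose $c$ with $g(c)\ne g(a)$. Then $g(c+a)=g(c)+g(a)=g(c+b)$. Applying the dichotomy to $c+a$ and $c+b$ gives $g(c)+g(a)=g(a+b)=g(a)$. So $g(c)=0$, which is impossible.
\end{proof}

In the next two lemmas, $Y$ is a normal space with $\Var\Omega Y=\Var\Omega G_n$. By Lemma~\ref{l:finite}(2), $\Omega G_n$ embeds into $\Omega U$ for some open $U\subseteq Y$. Since $G_n$ is finite and sober, the embedding is $f^{-1}$ for a continuous map $f:U\to G_n$. Put $Y_w=f^{-1}(w)$. These sets are nonempty because $f^{-1}$ is one-to-one. Since $f^{-1}$ preserves the implication $\up w\to(\up w\setminus\{w\})=G_n\setminus\down w$, we have
\[
U\cap\cl Y_w=f^{-1}(\down w).
\]

\begin{lemma}\label{l:germ}
Let $\dim v\ge2$. Then $Y_v$ is discrete. If $y\in Y_v$, $v<w$, and $\dim w\ge2$, then
\[
u_w(y):=\{A\subseteq Y_w\mid y\in\cl A\}
\]
is a nonprincipal ultrafilter on $Y_w$.
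\end{lemma}

\begin{proof}
Let $y\in Y_v$, and let $H$ be the quotient of $\Omega U$ by the filter of open neighborhoods of $y$. It is subdirectly irreducible, as the class of $U\setminus\{y\}$ is its second largest element. By Lemma~\ref{l:finite}(3), $H\cong\Omega P$ for a poset $P$ that is a p-morphic image of $\up x$ for some $x\in G_n$. On the other hand, $f^{-1}$ induces an embedding $\Omega(\up v)\to H$, which corresponds to an onto p-morphism $P\to\up v$. By Lemma~\ref{l:rigid}, the latter is a bijection, so the embedding is onto. In other words, each closed subset of $U$ agrees on some neighborhood of $y$ with $f^{-1}(Q)$ for a downset $Q$.

For the closed set $\{y\}$ we have $v\in Q$, so $y$ is isolated in $Y_v$. Thus, $Y_v$ is discrete, and likewise $Y_w$. If $A\in u_w(y)$, then for the closed set $U\cap\cl A$ we have $w\in Q$. So some neighborhood of $y$ meets $Y_w$ inside $Y_w\cap\cl A=A$. Hence $u_w(y)$ is an ultrafilter. It is nonprincipal because points are closed.
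\end{proof}

Let $c(y,w)$ be the completeness of $u_w(y)$. The next lemma extends to arbitrary completeness the $F$-space argument used for the diamond in \cite{BBLM21}.

\begin{lemma}\label{l:drop}
Let $\dim v\ge4$ and $y\in Y_v$. Let $w\ne w'$ be covers of $v$ with $c(y,w)=c(y,w')=\mu$, and let $t=w\cap w'$. Then
\[
\{z\in Y_w\mid c(z,t)<\mu\}\in u_w(y)\quad\text{or}\quad\{z\in Y_{w'}\mid c(z,t)<\mu\}\in u_{w'}(y).
\]
\end{lemma}

\begin{proof}
Suppose not. Choose a closed neighborhood $K$ of $y$ in $Y$ such that $K\subseteq f^{-1}(\up v)$ and $K\cap Y_v=\{y\}$. Then
\[
S=\{z\in K\cap Y_w\mid c(z,t)\ge\mu\}\in u_w(y).
\]
Since $w$ covers $v$ and $Y_w$ is discrete, $y$ is the only limit point of $S$. Write $S=\bigcup_{\alpha<\mu}S_\alpha$ with $S_\alpha\notin u_w(y)$. Each $S_\alpha$ is then closed in $Y$. Define $S'$ and $S'_\alpha$ in the same way from $w'$.

By normality, there are open sets $N_\alpha\supseteq S_\alpha$ and $N'_\alpha\supseteq S'_\alpha$ such that $\cl N_\alpha$ misses $S'$ and $\cl N'_\alpha$ misses $S$. Put
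\[
N=\bigcup_{\alpha<\mu}\Bigl(N_\alpha\setminus\cl\bigcup_{\beta\le\alpha}(N'_\beta\cap Y_t)\Bigr),\qquad
N'=\bigcup_{\alpha<\mu}\Bigl(N'_\alpha\setminus\cl\bigcup_{\beta\le\alpha}(N_\beta\cap Y_t)\Bigr).
\]
These sets are open, and $N\cap N'\cap Y_t=\varnothing$. If $z\in S_\alpha$, then no $N'_\beta\cap Y_t$ belongs to $u_t(z)$. As $u_t(z)$ is $\mu$-complete, neither does their union over $\beta\le\alpha$. Thus, $S\subseteq N$. Since $S\subseteq\cl Y_t$, we obtain $y\in\cl S\subseteq\cl(N\cap Y_t)$. Similarly, $y\in\cl(N'\cap Y_t)$. So $u_t(y)$ contains two disjoint sets, a contradiction.
\end{proof}

\begin{theorem}\label{t:lower}
If the intermediate logic of $G_{3k+4}$ is the logic of a normal space, then there are more than $k$ measurable cardinals.
\end{theorem}

\begin{proof}
Let $n=3k+4$, and keep the above notation. Suppose the measurable cardinals are $\mu_1<\dots<\mu_m$ with $m\le k$, and put $\mu_0=\omega$. Each $c(y,w)$ is one of $\mu_0,\dots,\mu_m$.

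\begin{claim}
Let $0\le j\le m+1$, $\dim v\ge j+3$, and $y\in Y_v$. Then fewer than $5^j$ covers $w$ of $v$ satisfy $c(y,w)\in\{\mu_i\mid i<j\}$.
\end{claim}

\begin{proof}[Proof of Claim]
This is trivial for $j=0$. Assume it for some $j\le m$, and let $\dim v\ge j+4$ and $y\in Y_v$. For a cover $w$ of $v$, let $T_w$ be the set of covers $t$ of $w$ such that $\{z\in Y_w\mid c(z,t)<\mu_j\}\in u_w(y)$. These finitely many members of $u_w(y)$ have a common point $z$. The inductive hypothesis at $z$ gives $|T_w|\le5^j-1$.

Let $s$ be the number of covers $w$ of $v$ with $c(y,w)=\mu_j$. For any two of them, $w\cap w'\in T_w\cup T_{w'}$ by Lemma~\ref{l:drop}. A hyperplane of $w$ lies in exactly two other hyperplanes of $v$. Hence $\binom s2\le2s(5^j-1)$, so $s\le4(5^j-1)+1$. By the inductive hypothesis at $y$, the number of covers with $c(y,w)\le\mu_j$ is at most $s+5^j-1<5^{j+1}$.
\end{proof}

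The root has $2^n-1$ covers. Applying the claim to it with $j=m+1$ gives $16\cdot8^k-1<5^{k+1}$, a contradiction.
\end{proof}

Putting the two subsections together, we arrive at the following.

\begin{theorem}\label{t:equiv}
Consider the statements:
\begin{enumerate}
\item There are infinitely many indestructibly supercompact cardinals.
\item Every intermediate logic with the fmp is the logic of a normal space.
\item The intermediate logic of each $G_n$ is the logic of a normal space.
\item There are infinitely many measurable cardinals.
\item The modal and intermediate logics of every class of finite meet-semilattices are those of a paracompact zero-dimensional space.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Leftrightarrow(4)\Leftrightarrow(5)$.
\end{theorem}

\begin{proof}
Normality, paracompactness, and zero-dimensionality are preserved by sums. So by Proposition~\ref{p:exact}, (1)$\Rightarrow$(2) follows from Proposition~\ref{p:super} and (4)$\Rightarrow$(5) from Proposition~\ref{p:meas}. Each of (2) and (5) clearly implies (3), and (3)$\Rightarrow$(4) is Theorem~\ref{t:lower}.
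\end{proof}

By \cite{Apt98}, statement (2) is therefore consistent relative to infinitely many supercompact cardinals.

\begin{remark}\label{r:hered}
No large cardinal allows us to pass from normal to hereditarily normal spaces. Suppose such a space has the intermediate logic of the diamond. It satisfies $\neg a\vee\neg\neg a=1$, so it is extremally disconnected. For open sets $a$ and $b$, the separated sets $a\setminus b$ and $b\setminus a$ have disjoint open neighborhoods, and hence disjoint closures. This yields the identity $(a\to b)\vee(b\to a)=1$, which fails in the diamond.
\end{remark}

\begin{remark}\label{r:open}
Two questions remain. We do not know whether every Funayama envelope has the logic of a Tychonoff space when that logic lacks the fmp. The induction in Theorem~\ref{t:model} lowers $\kappa$ at each step, so it does not extend directly to infinite qosets. We also do not know the exact consistency strength of statement (2) of Theorem~\ref{t:equiv}.
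\end{remark}

\section*{Table of results}

The table shows which intermediate logics are realized by each kind of space.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Spaces} & {\bf Logics} & {\bf All realized?} & \\
\hline\hline
Tychonoff & with the fmp & yes, in ZFC & Corollary~\ref{c:int}\\ \hline
normal & of finite semilattices & iff infinitely many measurables & Theorem~\ref{t:equiv}\\ \hline
paracompact & of finite semilattices & iff infinitely many measurables & Theorem~\ref{t:equiv}\\ \hline
normal & with the fmp & consistently, from supercompacts & Theorem~\ref{t:equiv}\\ \hline
hereditarily normal & of finite semilattices & no, in ZFC & Remark~\ref{r:hered}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{BRSW25}

\bibitem[Apt98]{Apt98}
A.~W. Apter.
\newblock Laver indestructibility and the class of compact cardinals.
\newblock {\em J. Symb. Log.}, 63(1):149--157, 1998.

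\bibitem[BBLM18]{BBLM18}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill.
\newblock Tychonoff HED-spaces and Zemanian extensions of S4.3.
\newblock {\em Rev. Symb. Log.}, 11(1):115--132, 2018.

\bibitem[BBLM21]{BBLM21}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill.
\newblock Characterizing existence of a measurable cardinal via modal logic.
\newblock {\em J. Symb. Log.}, 86(1):162--177, 2021.

\bibitem[BGL15]{BGL15}
G.~Bezhanishvili, D.~Gabelaia, and J.~Lucero-Bryan.
\newblock Modal logics of metric spaces.
\newblock {\em Rev. Symb. Log.}, 8(1):178--191, 2015.

\bibitem[BR23]{BR23}
G.~Bezhanishvili and R.~Raviprakash.
\newblock McKinsey-Tarski algebras: an alternative pointfree approach to topology.
\newblock {\em Topology Appl.}, 339:Paper No. 108689, 2023.

\bibitem[BRSW25]{BRSW25}
G.~Bezhanishvili, R.~Raviprakash, A.~L. Suarez, and J.~Walters-Wayland.
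\newblock The Funayama envelope as the $T_D$-hull of a frame.
\newblock arXiv preprint, January 2025.

\bibitem[CZ97]{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal logic}.
\newblock Oxford University Press, New York, 1997.

\bibitem[DvM82]{DvM82}
A.~Dow and J.~van Mill.
\newblock An extremally disconnected Dowker space.
\newblock {\em Proc. Amer. Math. Soc.}, 86(4):669--672, 1982.

\bibitem[Gle58]{Gle58}
A.~M. Gleason.
\newblock Projective topological spaces.
\newblock {\em Illinois J. Math.}, 2:482--489, 1958.

\bibitem[Jec03]{Jec03}
T.~Jech.
\newblock {\em Set theory}.
\newblock Springer, Berlin, third edition, 2003.

\bibitem[J\'on67]{Jon67}
B.~J\'onsson.
\newblock Algebras whose congruence lattices are distributive.
\newblock {\em Math. Scand.}, 21:110--121, 1967.

\bibitem[JSS06]{JSS06}
I.~Juh\'asz, L.~Soukup, and Z.~Szentmikl\'ossy.
\newblock $\mathcal D$-forced spaces: a new approach to resolvability.
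\newblock {\em Topology Appl.}, 153(11):1800--1824, 2006.

\bibitem[Kun80]{Kun80}
K.~Kunen.
\newblock {\em Set theory. An introduction to independence proofs}.
\newblock North-Holland, Amsterdam, 1980.

\bibitem[Lav78]{Lav78}
R.~Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\newblock {\em Israel J. Math.}, 29(4):385--388, 1978.

\bibitem[MT44]{MT44}
J.~C.~C. McKinsey and A.~Tarski.
\newblock The algebra of topology.
\newblock {\em Ann. of Math. (2)}, 45:141--191, 1944.

\bibitem[PP12]{PP12}
J.~Picado and A.~Pultr.
\newblock {\em Frames and locales}.
\newblock Birkh\"auser/Springer, Basel, 2012.

\end{thebibliography}

\end{document}
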